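\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[Robin interfaces with a continuum of phases]{Robin interfaces with a continuum of phases and the formation of grain boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the two phases of the Robin free interface problem are replaced by a continuum, one obtains the Kobayashi--Warren--Carter model of polycrystals. We develop a regularity theory for its equilibria in every dimension. In particular, the orientation is a special function of bounded variation and its gradient has higher integrability. In the plane we obtain two sharp estimates. The gradient belongs to weak $L^{3/2}$ and, for local minimizers with interface width $\eps$, all but $O(\eps)$ of the variation of the orientation is carried by jumps. Consequently, bounded entire minimizers in the plane are pure jump functions. The appendix contains examples showing that both estimates are optimal.
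\end{abstract}

\maketitle

\section{Introduction}
Given constants $\beta>0$, $\kappa\ge0$ and a connected open set $U\subset\R^d$, $d\ge2$, we set
$$J(u,\theta;A)=\int_A\big(|\nabla u|^2+\kappa^2(1-u)^2\big)\,dx+\beta\int_A u^2\,d|D\theta|.$$
Here $u\in H^1_{loc}(U)$ and $\theta\in BV_{loc}(U)$ take values in $[0,1]$, and $u\not\equiv0$. For $\kappa=0$ and $\theta=\ind_\Omega$, this is the two-phase Robin functional of Guarino Lo Bianco, La Manna and Velichkov \cite{glv}. For a general $\theta$, each of the sets
$$\Omega_t=\{\theta>t\},\qquad 0<t<1,$$
is bounded by a Robin interface $\Sigma_t:=\operatorname{spt}|D\ind_{\Omega_t}|$, and these interfaces interact through $u$. For $\beta=\kappa=1/\eps$, the functional $\eps J$ is the Kobayashi--Warren--Carter energy \cite{kwc}
\begin{equation}\label{e:kwc}
\int\Big(\eps|\nabla u|^2+\frac{(1-u)^2}{\eps}\Big)dx+\int u^2\,d|D\theta|,
\end{equation}
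in which $\theta$ is the orientation of a crystal lattice and $u$ is its degree of order.

A couple $(u,\theta)$ is a \emph{local minimizer} if $J$ cannot be decreased by changing $u$ and $\theta$ in a compact subset of $U$. It is an \emph{equilibrium} if this holds when only one of the two functions is changed. Since $J$ is convex in each variable, the equilibria are its critical points. By truncation, competitors may be allowed to take values outside $[0,1]$.

The model is meant to describe grains separated by sharp boundaries. However, the energy gives the same weight to the three parts of
$$D\theta=\nabla\theta\,dx+D^c\theta+D^j\theta,$$
and it contains no term that favours the jump part $D^j\theta$ explicitly. We show that the interaction through $u$ removes the Cantor part $D^c\theta$ and, for planar minimizers, almost all of $\nabla\theta$.

\begin{teo}[Existence and regularity]\label{t:main}\
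\begin{enumerate}[\rm(i)]
\item Let $U$ be bounded and Lipschitz, let $u_0:\R^d\to(0,1]$ be Lipschitz and let $\theta_0\in BV(\R^d;[0,1])$. Then $J(\cdot,\cdot\,;\overline U)$ has a minimizer among the couples in $H^1_{loc}(\R^d)\times BV(\R^d)$ that agree with $(u_0,\theta_0)$ outside $U$.
\end{enumerate}
Moreover, every equilibrium $(u,\theta)$ in a connected open set $U$ has the following properties.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item $u$ is positive and locally Lipschitz.
\item Each $\Sigma_t$ is a $C^{1,\alpha}$ hypersurface with locally bounded mean curvature, outside a closed set which is empty if $d\le7$ and has dimension at most $d-8$ otherwise.
\item $D^c\theta=0$, that is, $\theta\in SBV_{loc}(U)$. For every compact $K\subset U$ there is $p>1$ such that $\nabla\theta\in L^p(K)$.
\end{enumerate}
\end{teo}

In the plane, where the orientation of a lattice is indeed a single angle, we have optimal estimates.

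\begin{teo}[Formation of grain boundaries]\label{t:plane}
Let $d=2$.
\begin{enumerate}[\rm(i)]
\item For every equilibrium and every compact $K\subset U$, there is $C$ such that
$$\big|K\cap\{|\nabla\theta|>\lambda\}\big|\le C\lambda^{-3/2}\quad\text{for every }\lambda>0.$$
\item If $\kappa R\ge1$ and $(u,\theta)$ is a local minimizer in $B_{4R}$, then
\begin{equation}\label{e:main}
|D\theta-D^j\theta|(B_r)=\int_{B_r}|\nabla\theta|\,dx\le \frac{C}{\kappa}\,\frac rR\quad\text{for every }0<r\le R,
\end{equation}
where $C$ depends only on $\beta/\kappa$. For the energy \eqref{e:kwc}, the right-hand side is at most a universal constant times $\eps$.
\item If $\kappa>0$ and $(u,\theta)$ is a local minimizer in $\R^2$, then $D\theta=D^j\theta$.
\end{enumerate}
\end{teo}

\begin{oss}
The exponent $3/2$ and the order $\eps$ cannot be improved (see Appendix \ref{s:examples}). Minimality is needed in \eqref{e:main}, since any affine $\theta$ forms an equilibrium with a suitable constant $u$. We do not know whether the analogues of Theorem \ref{t:plane} hold for $d\ge3$.
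\end{oss}

\subsection{Outline of the proof and organization of the paper}

\subsubsection{A single interface} In Section \ref{s:u} we show that $u$ solves a linear equation with bounded coefficients. This gives positivity, H\"older continuity and existence. Each $\Omega_t$ is then an almost-minimizer of the perimeter, and a cancellation in its single layer potential gives the Lipschitz bound.

\subsubsection{Neighbouring interfaces} Locally, the $\Sigma_t$ are ordered graphs $f_t$, which may stick together. The jumps of $\theta$ are the places where this happens. The function $g=\partial_tf_t$ is comparable to $1/|\nabla\theta|$. In Section \ref{s:gap} we prove that, up to lower order terms, it behaves like a subharmonic function with
\begin{equation}\label{e:heur}
\Delta g\ge c>0\quad\text{wherever $\Sigma_t$ touches no other interface.}
\end{equation}
A Cantor part would produce a set of positive measure on which \eqref{e:heur} holds and $g=0$, which is impossible. In Section \ref{s:theta} we estimate the sets $\{0<g<\eps\}$ and obtain Theorem \ref{t:main} (iv) and Theorem \ref{t:plane} (i).

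\subsubsection{Large scales} The lower order terms make \eqref{e:heur} useless beyond the scale $1/\kappa$. In Section \ref{s:large} we use minimality instead. We push a thin bundle of interfaces onto the next bundle, using the intermediate interfaces as steps, and then we readjust $u$. For $\kappa=1$, this shows that an interface which carries some diffuse mass in $B_R$ satisfies $\int_{\Sigma_t\cap B_{2R}}g\ge cR^3$. The integral in $t$ of this quantity is at most the area of $B_{2R}$, so these levels have measure $O(1/R)$.

\subsection{On the non-degeneracy of the solutions}
Lower bounds for $u$ are a basic step in Robin free boundary problems. In \cite{bl,ck,glv} they come from competitors that modify the function and the set together, on a sublevel set of $u$. Such competitors are not available for equilibria. Lemma \ref{l:drift} replaces them with the weak Harnack inequality, by means of the usual duality between total variation and bounded vector fields.

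The non-degeneracy \eqref{e:heur} of the gaps has no counterpart in the two-phase problem. Its model is the $N$-membrane problem with ordered forces, for which we refer to Savin and Yu \cite{sy}. In our case there is a continuum of membranes, and the forces are generated by the membranes themselves. The passage from non-degeneracy to higher integrability is a mean porosity argument in the spirit of \cite{kr}. Porosity was used for a similar purpose in \cite{df}.

\subsection{Robin interfaces and grain boundaries}
For two phases and $\kappa=0$, existence, positivity and H\"older continuity of $u$, and the regularity of the interface, were proved in \cite{glv}. Our proof of Theorem \ref{t:main} (iii) follows the same reduction to almost-minimizers. A planar cluster with a Robin interface is studied in \cite{glv2}.

Much of the mathematical work on \eqref{e:kwc} concerns its gradient flow \cite{ms,msw} and its $\Gamma$-limit as $\eps\to0$ \cite{gou,gosu}. For the limit functional with a fidelity term, one-dimensional minimizers are shown to be piecewise constant in \cite{gkkos}. The result closest to ours is due to Moll, Shirakawa and Watanabe \cite{msw}. They show that steady states describe the long-time behaviour of the flow with Dirichlet data, prove that the steady orientations are $SBV$ in dimension one, and study radial solutions in the plane. To our knowledge, for general equilibria or minimizers in dimension $d\ge2$, neither the $SBV$ property nor an estimate like those above for $\nabla\theta$ was known.

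\section{Preliminaries}
We write $n=d-1$, $\mu=|D\theta|$ and $w=u^2$. Balls in $\R^n$ are denoted by $B'_r$, and suprema of measurable functions are essential suprema.

\subsection{Functions of bounded variation}
We refer to \cite{afp}. The coarea formula reads
$$\int\varphi\,d\mu=\int_0^1\int_{\partial^*\Omega_t}\varphi\,d\HH^n\,dt.$$
Let $S_\theta$ be the approximate discontinuity set of $\theta$. Then $D^c\theta=0$ if and only if $\mu(Z\setminus S_\theta)=0$ for every Lebesgue-null Borel set $Z$.

The mollifications of an $H^1$ function converge to its precise representative $\HH^n$-almost everywhere, hence $\mu$-almost everywhere. We always use this representative. For bounded $u,\theta$ and open $A$,
$$\int_Au^2\,d|D\theta|=\sup\Big\{\int\theta\dv(u^2\xi)\,dx\ :\ \xi\in C^1_c(A;\R^d),\ |\xi|\le1\Big\}.$$
Thus the left-hand side is lower semicontinuous along uniformly bounded sequences in which $u$ converges weakly in $H^1$ and $\theta$ converges in $L^1$ to a $BV$ function (compare \cite[Section 2]{glv}).

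\subsection{Almost-minimizers of the perimeter}\label{sub:almost}
Let $\alpha\in(0,1)$ and suppose that, in all small balls,
\begin{equation}\label{e:almost}
{\rm Per}(\Omega;B_r)\le {\rm Per}(\Omega';B_r)+Cr^{n+\alpha}\quad\text{whenever }\Omega\Delta\Omega'\Subset B_r.
\end{equation}
We use the following classical facts \cite{tam} (see also \cite{maggi}). The set $\Sigma=\operatorname{spt}|D\ind_\Omega|$ is locally Ahlfors $n$-regular. It is a $C^{1,\alpha/2}$ hypersurface outside a closed set which is empty for $d\le7$ and has dimension at most $d-8$ otherwise. Families satisfying \eqref{e:almost} uniformly are compact in $L^1_{loc}$. Along convergent sequences the boundaries converge locally in the Hausdorff distance, and near a regular point of the limit they are graphs with uniform $C^{1,\alpha/2}$ bounds. Blow-up limits, also with varying centres, minimize the perimeter. For $d=2$ they are half-planes.

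\section{Existence and regularity of $u$}\label{s:u}

\subsection{A linear equation}
Minimality with respect to $u$ gives
\begin{equation}\label{e:el}
\int\nabla u\cdot\nabla\varphi\,dx+\beta\int u\varphi\,d\mu=\kappa^2\int(1-u)\varphi\,dx
\end{equation}
for all $\varphi\in H^1\cap L^\infty$ with compact support in $U$. For $\delta\ge0$, let $J^\delta$ be the functional in which the weight $u^2$ is replaced by $u^2+\delta$. Its equilibria also satisfy \eqref{e:el}.

\begin{lemma}\label{l:drift}
Let $(u,\theta)$ be an equilibrium of $J^\delta$, $\delta\ge0$. There are vector fields $b_1,b_2$ with $|b_i|\le1$ such that, weakly in $U$,
\begin{equation}\label{e:drift}
-\Delta u-\beta\dv(b_1u)+\beta\, b_2\cdot\nabla u+\kappa^2u=\kappa^2 .
\end{equation}
\end{lemma}
\begin{proof}
For a smooth open set $A\Subset U$, the competitor $\theta\ind_{U\setminus A}$ gives
$$\int_A(u^2+\delta)\,d\mu\le\int_{\partial A}(u^2+\delta)\,d\HH^n.$$
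Taking $A=\{|\psi|>s\}$, with $\psi\in C^\infty_c(U)$, and integrating in $s$, we get
$$\Big|\int(u^2+\delta)\psi\,d\mu\Big|\le\int(u^2+\delta)|\nabla\psi|\,dx.$$
By the Hahn--Banach theorem, there is $b$ with $|b|\le1$ such that
$$\int(u^2+\delta)\psi\,d\mu=\int(u^2+\delta)\,b\cdot\nabla\psi\,dx.$$
By mollification, this holds for all compactly supported $\psi\in H^1\cap L^\infty$. We choose $\psi=u\varphi/(u^2+\tau)$ and let $\tau\downarrow\delta$. Since
$$\nabla\psi=\frac1{u^2+\tau}\Big(u\nabla\varphi+\frac{\tau-u^2}{\tau+u^2}\,\varphi\nabla u\Big),$$
we obtain $\int u\varphi\,d\mu=\int(u\,b_1\cdot\nabla\varphi+\varphi\,b_2\cdot\nabla u)\,dx$ with $|b_i|\le1$. Now substitute in \eqref{e:el}.
\end{proof}

By the weak Harnack inequality and the De Giorgi--Nash estimate \cite[Theorems 8.18 and 8.24]{gt}, $u$ is positive and locally H\"older continuous. We also have
\begin{equation}\label{e:lower}
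\kappa=1,\quad B_1(z)\subset U\qquad\Longrightarrow\qquad u\ge c(d,\beta)>0\ \text{ in }B_{1/4}(z).
\end{equation}
Indeed, let $\zeta$ be a cut-off function supported in $B=B_{1/2}(z)$. Testing \eqref{e:el} with $\zeta^2u$ gives $\int\zeta^2|\nabla u|^2\le C\int_Bu$. Testing \eqref{e:drift} with $\zeta^2$ then gives $\int\zeta^2\le C(\int_Bu)^{1/2}$, and the weak Harnack inequality yields \eqref{e:lower}.

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
For $\delta\in(0,1)$, the direct method gives a minimizer $(u_\delta,\theta_\delta)$ of $J^\delta$, with values in $[0,1]$. By \eqref{e:drift} and \cite[Theorem 8.29]{gt}, the functions $u_\delta$ are uniformly H\"older continuous in $\overline U$. They are therefore uniformly positive near $\partial U$ and, by the weak Harnack inequality, in all of $U$. Hence $\theta_\delta$ is bounded in $BV$, while $u_\delta$ is bounded in $H^1(U)$. By lower semicontinuity, any limit as $\delta\to0$ minimizes $J$.
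\end{proof}

From now on $(u,\theta)$ is an equilibrium of $J$, and we work in a fixed compact subset of $U$. The constants $c,C$ depend only on $d,\beta,\kappa$, on the width of a neighbourhood of this set, and on a lower bound for $u$ in that neighbourhood. They never depend on $t$.

\subsection{Lipschitz continuity}
Let $\theta_h=\min\{(\theta-t)_+/h,1\}$. By the coarea formula, $|D\theta|=h|D\theta_h|+|D(\theta-h\theta_h)|$, so $\theta_h$ is also a local minimizer of the total variation with weight $w$. Since $w$ is continuous and positive, this property passes to the limit as $h\to0$, as in \cite{bdg}. Thus
\begin{equation}\label{e:leaf}
\text{every $\Omega_t$ is a local minimizer of }\ \Omega\mapsto\int_{\partial^*\Omega}w\,d\HH^n .
\end{equation}
Comparison with $\Omega_t\setminus B_r$ gives $\HH^n(\partial^*\Omega_t\cap B_r)\le Cr^n$. Then \eqref{e:almost} follows from the H\"older continuity of $w$.

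\begin{prop}\label{p:lip}
We have $|\nabla u|\le C$ and, in the sense of distributions,
\begin{equation}\label{e:w}
\Delta w\ge c\mu-C.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{e:el}, $\Delta w=2\beta u^2\mu+2|\nabla u|^2-2\kappa^2u(1-u)$, which gives \eqref{e:w}. For the gradient bound we may assume $d\ge3$, since adding a dummy variable preserves \eqref{e:el} and \eqref{e:leaf}. Let $\zeta$ be a cut-off function. Where $\zeta=1$, the function $u$ differs from a multiple of the Newtonian potential of $\zeta u\mu$ by a bounded function with bounded Laplacian. By the coarea formula, it suffices to prove that, for $\Sigma=\Sigma_t$,
\begin{equation}\label{e:layer}
\Big|\int_{\Sigma}\zeta(x)u(x)\frac{x-z}{|x-z|^d}\,d\HH^n(x)\Big|\le C\quad\text{for every }z\notin\Sigma.
\end{equation}
Let the origin be a point of $\Sigma$ nearest to $z$. We may assume that $|z|<r_0/8$, where $r_0$ is a small fixed radius. Let $\chi$ be a cut-off function supported in $B_{2r_0}\setminus B_{2|z|}$, equal to one on $B_{r_0}\setminus B_{4|z|}$, with $|\nabla\chi|\le C/|x|$. By the area bound and the H\"older continuity of $\zeta u$, the integral in \eqref{e:layer} equals
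$$\zeta(0)u(0)\int_\Sigma\chi\, x|x|^{-d}\,d\HH^n+O(1).$$

Let $X\in C^1_c(B_r;\R^d)$ with $|\nabla X|\le1$. Testing \eqref{e:almost} with the deformations $x\pm\frac12r^{\alpha/2}X$ gives $|\int_\Sigma\dv_\Sigma X|\le Cr^{n+\alpha/2}$. If $Y$ is smooth away from the origin and homogeneous of degree $2-d$, a dyadic partition of unity therefore gives $|\int_\Sigma\dv_\Sigma(\chi Y)|\le C$. Since $\int_\Sigma|\nabla\chi||Y|\le C$, we get $|\int_\Sigma\chi\dv_\Sigma Y|\le C$. Let $\nu$ be the normal to $\Sigma$, let $\sigma=\nu\cdot x/|x|$ and let $e$ be a unit vector. Then
$$\dv_\Sigma\frac{x}{|x|^{n}}=\frac{n\sigma^2}{|x|^{n}},\qquad
\dv_\Sigma\Big(\frac{|x|^{2-d}}{2-d}\,e-\frac{(x\cdot e)\,x}{|x|^d}\Big)=\frac{x\cdot e}{|x|^d}\,(1-d\sigma^2).$$
The first identity, which is the one behind the monotonicity formula, bounds $\int_\Sigma\chi\sigma^2|x|^{-n}$. The second one then bounds $\int_\Sigma\chi\,(x\cdot e)|x|^{-d}$.
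\end{proof}

\subsection{The interfaces as graphs}\label{sub:charts}
We use coordinates $(x,y)\in\R^n\times\R$ and set
$$W(p)=\sqrt{1+|p|^2},\qquad \A(f)=\int w(x,f(x))\,W(\nabla f)\,dx .$$
Where $\Sigma_t$ is a graph $f$, \eqref{e:leaf} and the Lipschitz bound give
$$\Big|\int w(x,f)\,DW(\nabla f)\cdot\nabla\zeta\,dx\Big|\le C\int|\zeta|\,W(\nabla f)\,dx$$
for all test functions $\zeta$. Hence the mean curvature is bounded, and the interior $W^{2,p}$ estimates apply to $f$ for every $p<\infty$. Together with Section \ref{sub:almost}, this proves Theorem \ref{t:main} (ii) and (iii).

We say that a cylinder $\mathcal C=B'_\rho\times(-\rho,\rho)$, in any system of Cartesian coordinates, is \emph{flat} for $t$ if its size $\rho$ is at most $\rho_0$ and
$$\big|(\Omega_t\Delta\{y>0\})\cap B_{4\rho}\big|<\eta_0\rho^d .$$
We choose $\eta_0$ and $\rho_0$ so small that, in a flat cylinder, $\Omega_t=\{y>f_t(x)\}$ with
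$$|f_t|\le\rho/2,\qquad|\nabla f_t|\le1,\qquad\Big(\fint_{B'_\rho}|\nabla^2f_t|^{2d}\Big)^{1/2d}\le\frac1\rho .$$
If $d=2$, we also have $|f_t''|\le C$. After decreasing $\rho_0$, the facts in Section \ref{sub:almost} give the following by compactness.
\begin{enumerate}[\quad\rm(F1)]
\item Every regular point of $\Sigma_t$ is the centre of a flat cylinder.
\item If $z\in\Sigma_t$ and $r\le\rho_0$, some point of $\Sigma_t\cap B_r(z)$ is the centre of a flat cylinder of size between $cr$ and $r$.
\item If $d=2$, every point of $\Sigma_t$ is the centre of a flat cylinder of size $\rho_0$.
\end{enumerate}

Fix a countable dense family of cylinders. A \emph{chart} consists of a cylinder of this family and an open interval $I$, with rational endpoints, of levels for which the cylinder is flat. In a chart, $t\mapsto f_t(x)$ is non-decreasing. For all but countably many $t$ we have $|\{\theta=t\}|=0$, so that $\Omega_\tau\to\Omega_t$ as $\tau\to t$. For these $t$, every flat cylinder can be approximated by charts with $t\in I$, and $f_\tau\to f_t$ in $C^1$.

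\section{The gap between two interfaces}\label{s:gap}
In this section we fix a chart.

\subsection{The second variation}
The weight $w$ is only Lipschitz, and the only information on its second derivatives is \eqref{e:w}. The next lemma shows that this is enough. Let $w_\eps$ be a mollification of $w$, and let $\A_\eps$ be the corresponding functional.

\begin{lemma}\label{l:second}
Let $f\in C^1\cap W^{2,1}$ have its graph in the cylinder. Let $\xi,\eta\ge0$ be of class $C^1$, with $\xi\eta$ compactly supported. Then
\begin{multline*}
D^2\A_\eps(f)[\xi,\eta]\ge\int\Big(w_\eps D^2W(\nabla f)\nabla\xi\cdot\nabla\eta+\frac{\Delta w_\eps}{W(\nabla f)}\,\xi\eta\Big)dx\\
-C\int\big(|\nabla(\xi\eta)|+|\nabla^2f|\,\xi\eta\big)dx,
\end{multline*}
where $w_\eps$ and $\Delta w_\eps$ are evaluated at $(x,f(x))$, and $C$ does not depend on $\eps$.
\end{lemma}
\begin{proof}
We drop the index $\eps$ and write $W=W(\nabla f)$, $T=\nabla f/W$. We have
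$$D^2\A(f)[\xi,\eta]=\int wD^2W\nabla\xi\cdot\nabla\eta+w_y\,T\cdot\nabla(\xi\eta)+w_{yy}W\xi\eta .$$
By the chain rule,
$$W^2w_{yy}=\Delta w-\dv\big[(\nabla_xw)(x,f)\big]+\nabla f\cdot\nabla\big[w_y(x,f)\big].$$
We multiply this identity by $\xi\eta/W$ and integrate by parts. This gives
$$D^2\A(f)[\xi,\eta]=\int wD^2W\nabla\xi\cdot\nabla\eta+\frac{\Delta w}{W}\xi\eta+\nabla_xw\cdot\nabla\frac{\xi\eta}W-w_y\,\xi\eta\dv T,$$
and the claim follows from $|\nabla w|\le C$.
\end{proof}

We will combine the lemma with the identity
\begin{equation}\label{e:par}
\A_\eps(f+\xi+\eta)+\A_\eps(f)-\A_\eps(f+\xi)-\A_\eps(f+\eta)=\int_0^1\!\!\int_0^1D^2\A_\eps(f+a\xi+b\eta)[\xi,\eta]\,da\,db.
\end{equation}

\subsection{The gap inequality}
For $t\in I$, the set where $\Sigma_t$ touches no other interface is
$$N_t=\big\{x\in B'_\rho\ :\ f_s(x)<f_t(x)<f_{s'}(x)\ \text{ for all $s,s'\in I$ with $s<t<s'$}\big\}.$$
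By monotonicity it is enough to check a sequence of values $s,s'\to t$, so $\{(x,t):x\in N_t\}$ is a Borel set.

\begin{prop}[Gap inequality]\label{p:gap}
Let $s<t$ be in $I$, and set $G=f_t-f_s$ and $H=1+|\nabla^2f_s|+|\nabla^2f_t|$. There is a symmetric matrix field $M$, with $c\,{\rm Id}\le M\le C\,{\rm Id}$, such that
\begin{equation}\label{e:gap}
\int M\nabla G\cdot\nabla\zeta\,dx+c\int_s^t\!\int_{N_\tau}\zeta\,dx\,d\tau\le C\int\big(G|\nabla\zeta|+|\nabla G|\zeta+HG\zeta\big)dx
\end{equation}
for every Lipschitz function $\zeta\ge0$ with compact support in $B'_\rho$.
\end{prop}
\begin{proof}
Suppose first that $\zeta$ is smooth and supported in $\{G>0\}$. For small $\delta>0$, we use \eqref{e:par} with $f=f_s$, $\xi=\delta\zeta$ and $\eta=G-\delta\zeta\ge0$. As $\eps\to0$, the left-hand side tends to
$$\A(f_t)-\A(f_t-\delta\zeta)+\A(f_s)-\A(f_s+\delta\zeta),$$
which is non-positive by \eqref{e:leaf}. We divide by $\delta$ and estimate the right-hand side by Lemma \ref{l:second}. In the term containing $\Delta w_\eps$, we replace the variable $b$ by $y=f_s+a\delta\zeta+b\eta$, so that $dy=\eta\,db$. By \eqref{e:w}, this term is at least
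$$c\int_{\{f_s+\delta\zeta<y<f_t-\delta\zeta\}}\zeta\,d\mu_\eps-C\int G\zeta\,dx,$$
where $\mu_\eps$ is the mollification of $\mu$. The first domain of integration is open, so we can let $\eps\to0$ and then $\delta\to0$. By the coarea formula,
$$\int_{\{f_s<y<f_t\}}\zeta\,d\mu\ge\int_s^t\!\int_{N_\tau}\zeta\,dx\,d\tau .$$
This proves \eqref{e:gap} with $M=\int_0^1w(x,f_s+bG)\,D^2W(\nabla f_s+b\nabla G)\,db$. By approximation, the same holds for Lipschitz $\zeta$ supported in $\{G>0\}$.

For a general $\zeta$, we apply this to $\zeta\min\{(G/\delta-1)_+,1\}$ and let $\delta\to0$. The derivative of the second factor contributes a non-negative term on the left. On the right it contributes at most $C\int_{\{\delta<G<2\delta\}}\zeta|\nabla G|$, which tends to zero. Finally, $\nabla G=0$ on $\{G=0\}$, and $N_\tau\subset\{G>0\}$ for $s<\tau<t$.
\end{proof}

Let $B'_{4r}\subset B'_\rho$ be a ball with any centre, and let $\overline G=\fint_{B'_{4r}}G$. Then
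\begin{equation}\label{e:G}
\sup_{B'_{3r}}G+r\Big(\fint_{B'_{2r}}|\nabla G|^2\Big)^{1/2}\le C\,\overline G,\qquad \int_s^t|N_\tau\cap B'_r|\,d\tau\le Cr^{n-2}\,\overline G.
\end{equation}
Indeed, $r^2(\fint_{B'_{4r}}H^{2d})^{1/2d}\le C$. The first estimate is therefore the standard local bound for non-negative subsolutions, together with the Caccioppoli inequality. It follows from \eqref{e:gap} by Moser iteration with the test functions $\chi^2G^q$, $q\ge1$ (see \cite[Chapter 8]{gt}). For the second estimate, we take in \eqref{e:gap} a cut-off function between $B'_r$ and $B'_{2r}$ and use the first one.

\subsection{The infinitesimal gap}
We set $g_t(x)=\partial_tf_t(x)$, which exists for almost every $(x,t)$.

\begin{prop}[Non-degeneracy of the gap]\label{p:g}
For almost every $t\in I$, the function $g=g_t$ has the following properties.
\begin{enumerate}[\quad\rm(a)]
\item As $h\to0$, the quotients $(f_{t+h}-f_t)/h$ are locally uniformly bounded and converge to $g$ almost everywhere.
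\item $g\in H^1_{loc}(B'_\rho)$ and, for every ball $B'_{4r}\Subset B'_\rho$,
$$\sup_{B'_{3r}}g+r\fint_{B'_{2r}}|\nabla g|\le C\fint_{B'_{4r}}g.$$
\item $N_t=\{g>0\}$ up to a null set.
\item If $x$ is a Lebesgue point with $g(x)>0$ and $B'_r(x)\Subset B'_\rho$, then $\sup_{B'_r(x)}g\ge cr^2$.
\end{enumerate}
\end{prop}
\begin{proof}
For almost every $t$, the derivative $g_t(x)$ exists for almost every $x$, the monotone function $\tau\mapsto\int_{B'_\rho}f_\tau$ is differentiable at $t$, and $t$ is a Lebesgue point of $\tau\mapsto|N_\tau\cap B'|$ for every rational ball $B'$. For such $t$, the quotients in (a) are bounded in $L^1$, hence in $L^\infty_{loc}\cap H^1_{loc}$ by \eqref{e:G}. This proves (a). Passing to the limit in \eqref{e:G}, we get (b) and
\begin{equation}\label{e:N}
|N_t\cap B'_r|\le Cr^{n-2}\fint_{B'_{4r}}g.
\end{equation}

Clearly $\{g>0\}\subset N_t$. For a point $x$, write $S(r)=\sup_{B'_r(x)}g$. If $x$ is a density point of $\{g=0\}$, then (b) gives $S(r/2)\le o(1)S(r)$ as $r\to0$, so $S(r)=O(r^3)$. By \eqref{e:N}, the set $N_t$ has density zero at $x$. Thus $|N_t\cap\{g=0\}|=0$, which is (c).

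Finally, (b) and \eqref{e:N} give
$$S(r/16)\le Cr^{-n}\,\big|\{g>0\}\cap B'_{r/4}(x)\big|\,S(r)\le Cr^{-2}S(r)^2.$$
If $S(r)/r^2$ were smaller than a suitable constant, iterating this inequality would give $S(16^{-k}r)\to0$. This is impossible when $x$ is as in (d).
\end{proof}

\section{Regularity of $\theta$}\label{s:theta}

\subsection{Absence of the Cantor part}
We fix a Borel representative of $\nabla\theta$. We set $\gamma=1/|\nabla\theta|$ on $\{\nabla\theta\neq0\}\setminus S_\theta$ and $\gamma=0$ elsewhere.

\begin{prop}\label{p:sbv}
We have $D^c\theta=0$. In every chart,
\begin{equation}\label{e:gamma}
\gamma(x,f_t(x))=\frac{g_t(x)}{W(\nabla f_t(x))}\quad\text{for almost every }(x,t).
\end{equation}
Moreover, for every Borel set $A\subset U$,
\begin{equation}\label{e:coarea}
\int_0^1\!\int_{\Sigma_t\cap A}\gamma\,d\HH^n\,dt=|A\cap\{\nabla\theta\ne0\}|,\qquad
\int_0^1\HH^n(\Sigma_t\cap A\cap\{\gamma>0\})\,dt=\int_A|\nabla\theta|\,dx.
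\end{equation}
\end{prop}
\begin{proof}
In a chart, let $\Psi(x,t)=(x,f_t(x))$ and $P=\{(x,t):0<g_t(x)<\infty\}$. Exactly one interface passes through each point of $\Psi(P)$. For a Borel set $E\subset P$, the area formula for monotone functions of one variable and the coarea formula give
$$|\Psi(E)|=\int_Eg_t\,dx\,dt,\qquad\mu(\Psi(E))=\int_EW(\nabla f_t)\,dx\,dt.$$
Hence $\mu$ is absolutely continuous on $\Psi(P)$, and \eqref{e:gamma} holds almost everywhere on $P$.

By Proposition \ref{p:g} (c), almost every $(x,t)\notin P$ satisfies $x\notin N_t$ and $g_t(x)=0$. At $\Psi(x,t)$, two ordered $C^1$ interfaces with levels $s<s'$ are then tangent. We have $\theta\le s$ below them and $\theta>s'$ above them, so $\Psi(x,t)\in S_\theta$. This completes the proof of \eqref{e:gamma}.

By (F1), for almost every $t$ the countably many charts cover $\HH^n$-almost all of $\Sigma_t$. Thus $\mu$ is absolutely continuous outside $S_\theta$, that is, $D^c\theta=0$. Now \eqref{e:coarea} is the coarea formula for $\gamma\ind_A$ and for $\ind_{A\cap\{\gamma>0\}}$.
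\end{proof}

We call a level $t$ \emph{good} if $|\{\theta=t\}|=0$ and if Proposition \ref{p:g} and \eqref{e:gamma} hold for $t$ in every chart with $t\in I$. Almost every level is good.

\subsection{Higher integrability}

\begin{lemma}\label{l:porous}
Let $g\ge0$ be a bounded function on the unit cube $Q_0\subset\R^n$ which satisfies {\rm(b)} and {\rm(d)} of Proposition \ref{p:g} in $Q_0$. There are $C$ and $\delta\in(0,1)$, depending only on $n$ and on the constants in {\rm(b)} and {\rm(d)}, such that
$$|\{0<g<\eps\}|\le C\,(1+\sup g)\,\eps^\delta\quad\text{for every }\eps>0.$$
\end{lemma}
\begin{proof}
We may assume that $\eps$ is small. Let $Z$ be the set of Lebesgue points with $0<g<\eps$. We use the $L$-adic subcubes of $Q_0$, where $L$ is a large power of $2$, and denote side lengths by $\ell(\cdot)$. A cube $Q$ is called \emph{thin} if $Z\cap Q$ is covered by $L$-adic cubes $P_i\subset Q$ with
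$$\sum_i\ell(P_i)^{n-1/2}\le\tfrac12\,\ell(Q)^{n-1/2}.$$

\noindent{\bf Step 1. \it A Poincar\'e inequality.} If $Q$ is not thin, then $v=(g-\eps)_+$ satisfies
\begin{equation}\label{e:poincare}
\int_Qv\le C\sqrt L\,\ell(Q)\int_Q|\nabla g|.
\end{equation}
Indeed, let $\bar v>0$ be the mean of $v$ on $Q$. The dyadic means of $v$ around $x\in Z\cap Q$ tend to zero. Summing their increments, we find a dyadic cube $P\subset Q$ containing $x$ such that $\ell(P)\fint_P|\nabla v|\ge c\,(\ell(P)/\ell(Q))^{1/2}\,\bar v$. The maximal such cubes are disjoint, so
$$\sum\ell(P)^{n-1/2}\le C\ell(Q)^{1/2}\,\bar v^{-1}\int_Q|\nabla v|.$$
Dividing each $P$ into the largest possible $L$-adic cubes multiplies this sum by at most $\sqrt L$. Since $Q$ is not thin, \eqref{e:poincare} follows.
\smallskip

\noindent{\bf Step 2. \it Decay.} Suppose that no child of $Q$ is thin. Let $\ell'=\ell(Q)/L$ and $r=\Lambda\sqrt L\,\ell'$. If $\Lambda$ is large, independently of $L$, then (b) and \eqref{e:poincare} give, for every ball $B'_{16r}\Subset Q$,
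$$\sup_{B'_{3r}}g\le C_0\eps+C\sqrt L\,\ell'\fint_{B'_{8r}}|\nabla g|\le C_0\eps+\frac12\sup_{B'_{16r}}g .$$
We iterate this about $L^{1/4}/(16\Lambda)$ times. For $L$ large, we get $g\le2C_0\eps+L^{-6}\sup_Qg$ at distance at least $L^{3/4}\ell'$ from $\partial Q$. Set $s(Q)=(\sup_Qg-4C_0\eps)_+$. We can then fix $L$ so that at least three quarters of the children $Q'$ of $Q$ satisfy $s(Q')\le L^{-6}s(Q)$.
\smallskip

\noindent{\bf Step 3. \it Induction on the scales.} Fix $a\in(0,1/6)$ so small that
$$\tfrac34L^{-3a}+\tfrac14L^{3a}\le1\qquad\text{and}\qquad\big(1-\tfrac12L^{-n}\big)L^{3a}\le1 .$$
Let $r=L^{-k}$ satisfy $r^3\le\eps<(Lr)^3$, and let $Q_x$ be the cube of side $r$ containing $x$. We claim that every cube $Q$ with $\ell(Q)\ge r$ satisfies
\begin{equation}\label{e:ind}
\int_{Z\cap Q}s(Q_x)^a\,dx\le s(Q)^a\,r^{3a}\,\ell(Q)^{n-3a}.
\end{equation}
This is clear if $\ell(Q)=r$. Let $\ell(Q)>r$ and assume the claim for the smaller cubes. If $Q$ has no thin child, we sum over the children and use Step 2 and the first condition on $a$. Suppose that a child $Q'$ is thin. Each cube $P_i$ of its covering contributes at most $s(Q)^ar^{3a}\ell(P_i)^{n-3a}$. This holds by induction if $\ell(P_i)\ge r$, and trivially otherwise. Since $3a<1/2$, the child $Q'$ contributes at most $\frac12s(Q)^ar^{3a}\ell(Q')^{n-3a}$. Adding the other children and using the second condition on $a$, we get \eqref{e:ind}.

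If $x\in Z$ has distance more than $r^{5/4}$ from $\partial Q_x$, then $s(Q_x)\ge cr^{5/2}$ by (d). The remaining points have measure at most $Cr^{1/4}$. Hence \eqref{e:ind}, with $Q=Q_0$, gives
$|Z|\le Cr^{1/4}+C(r^{1/2}\sup g)^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iv)]
In view of Proposition \ref{p:sbv}, only the integrability remains. Let $K'\subset U$ be a compact neighbourhood of $K$. The constants may now depend on $K$ and $K'$. Let $t$ be good and let $r>0$ be small. Consider the points of $\Sigma_t\cap K$ that do not lie in $\frac12\mathcal C$ for any chart $(\mathcal C,I)$ of size at least $r$ with $t\in I$. By (F2), they form a set that is porous in $\Sigma_t$ at all scales between $Cr$ and $\rho_0$. Since $\Sigma_t$ is Ahlfors regular, this set has measure at most $Cr^{\delta_1}$ for some $\delta_1>0$.

We cover the other points, with bounded overlap, by at most $Cr^{-n}$ graphs over cubes of side $r'=cr$. On each cube, Lemma \ref{l:porous} applies to $g_t(r'\,\cdot)/r'^2$, and $\sup g_t$ is estimated by Proposition \ref{p:g} (b). Using \eqref{e:gamma} and summing, we find
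$$\HH^n\big(\Sigma_t\cap K\cap\{0<\gamma<\eps\}\big)\le Cr^{\delta_1}+Cr^{-4}\eps^\delta\Big(1+\int_{\Sigma_t\cap K'}\gamma\,d\HH^n\Big).$$
We choose $r=\eps^{\delta/8}$ and integrate in $t$. By \eqref{e:coarea}, there is $\delta_2>0$ such that
$$\int_{K\cap\{|\nabla\theta|>1/\eps\}}|\nabla\theta|\,dx\le C\eps^{\delta_2}$$
for all small $\eps$. Thus $\nabla\theta\in L^p(K)$ for $p<1+\delta_2$.
\end{proof}

\subsection{The sharp exponent in the plane}
\begin{proof}[Proof of Theorem \ref{t:plane} (i)]
Now $n=1$ and the function $H$ in \eqref{e:gap} is bounded. Let $[x_1,x_2]$ be an interval of length $l$ in a chart. Set $k=\max\{G(x_1),G(x_2)\}$, $\zeta=(G-k)_+\ind_{[x_1,x_2]}$ and $S=\max\zeta$. Since $S\le\sqrt l\,\|\zeta'\|_{L^2}$, inequality \eqref{e:gap} gives
$$\|\zeta'\|_{L^2}^2\le C(k+S)\sqrt l\,\|\zeta'\|_{L^2},\qquad\text{and so}\qquad S\le Cl\,(k+S).$$
Thus $G\le2k$ on $[x_1,x_2]$, provided that $l\le l_0$ for a small constant $l_0$. If $t$ is good, the same maximum principle holds for $g_t$ at the points where this derivative exists.

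Fix an interval of length $l_0$. In it, let $x_-$ and $x_+$ be the infimum and the supremum of the set $\{g_t<\eps\}$, assumed to be non-empty. Then $g_t\le2\eps$ in $(x_-,x_+)$. By Proposition \ref{p:g} (d), almost every point with $0<g_t<\eps$ lies within $C\sqrt\eps$ of $x_-$ or $x_+$. By (F3) and \eqref{e:gamma}, we conclude that
$$\HH^1\big(\Sigma_t\cap K\cap\{0<\gamma<\eps\}\big)\le C\sqrt\eps ,$$
with $C$ depending also on $K$. It remains to apply the first identity in \eqref{e:coarea} to the set $A=K\cap\{0<\gamma<1/\lambda\}$.
\end{proof}

\section{Minimizers at large scales}\label{s:large}
In this section $d=2$ and $(u,\theta)$ is a local minimizer in $B_{4R}$. The dilation $x\mapsto\kappa x$ replaces $(\beta,\kappa)$ by $(\beta/\kappa,1)$ and multiplies $\int|\nabla\theta|$ by $\kappa$. So we assume that $\kappa=1$ and $R\ge1$. By \eqref{e:lower}, in $B_{3R}$ the constants of Sections \ref{s:u} and \ref{s:gap}, including $\rho_0$, depend only on $\beta$.

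Each $\Sigma_t$ is a locally finite disjoint union of embedded $C^{1,1}$ curves. None of them is closed. Otherwise we could make $\ind_{\Omega_t}$ constant in a neighbourhood of the enclosed disc, contradicting \eqref{e:leaf}.

Fix a good level $t$ and a point $z\in\Sigma_t\cap B_R$. Let $\Gamma:[-R,R]\to\Sigma_t\cap B_{2R}$ be an injective parametrization by arclength with $\Gamma(0)=z$. Let $\ell=\min\{\rho_0,1\}/100$ and
$$\Gamma_k=\Gamma\big([k\ell,(k+1)\ell]\big),\qquad a_k=\int_{\Gamma_k}\gamma\,d\HH^1,\qquad V_m=\sum_{|k|\le m}a_k .$$
By (F3), each $\Gamma_k$ is a graph over an interval $T_k$ near the centre of a chart of size at least $\rho_0/2$. The graph over the concentric interval $4T_k$ is contained in the union of the $\Gamma_i$ with $|i-k|\le3$. By \eqref{e:gamma}, $a_k=\int_{T_k}g_t\,dx$.

\begin{lemma}[Stability inequality]\label{l:stability}
If $m\ge12$ and $(2m+1)\ell\le R$, then $V_m\le Cm^{-3}\,V_{2m}^2$.
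\end{lemma}
\begin{proof}
We construct a competitor depending on a parameter $h\downarrow0$, while $t$ and $m$ stay fixed. For $\tau\in[t,t+2h]$, the part of $\Sigma_\tau$ in a thin neighbourhood of $\Gamma$ is a single arc, $C^1$-close to $\Gamma$. Only these arcs will be modified.

The sum of $\int_{4T_k}g_t$ over $m<k\le2m-3$ is at most $7V_{2m}$. So we can choose $N=\lfloor m/2\rfloor$ indices $k_1>\dots>k_N$ in this range with
\begin{equation}\label{e:zones}
\int_{4T_{k_j}}g_t\,dx\le\frac{28\,V_{2m}}m .
\end{equation}
In the same way we choose $k_1'<\dots<k_N'$ in the range $-(2m-3)\le k<-m$. We call $\Gamma_{k_j}$ and $\Gamma_{k_j'}$ the $j$-th crossing zones.
\smallskip

\noindent{\bf Step 1. \it The cost of one crossing.} For $s,s'\in[t,t+2h]$, we modify $\Sigma_s$ so that it follows $\Sigma_{s'}$ between the two $j$-th zones. In each zone we use the graph of $f_s+\chi(f_{s'}-f_s)$. Here $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $0$ near the outer end of the zone and to $1$ near the inner end. Let $e_j(s,s')$ be the resulting increase of the weighted length $\int w\,d\HH^1$. By \eqref{e:leaf}, $e_j(s,s')\ge0$.

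Let $s<s'$ and $G=f_{s'}-f_s$. In the sum $e_j(s,s')+e_j(s',s)$, the contributions between the zones cancel, as in the classical exchange of arcs between minimal geodesics. Each of the two zones contributes
$$\A(f_s+\chi G)+\A(f_{s'}-\chi G)-\A(f_s)-\A(f_{s'}).$$
We apply \eqref{e:par} and Lemma \ref{l:second} with $\xi=\chi G$ and $\eta=(1-\chi)G$. Since $\Delta w_\eps\ge-C$ and all the graphs have bounded second derivatives, this contribution is at most $C\int_{T_k}(G^2+G'^2)$. Using \eqref{e:G} and $e_j(s',s)\ge0$, we get
\begin{equation}\label{e:cross}
e_j(s,s')\le C\sum_{k\in\{k_j,k_j'\}}\Big(\int_{4T_k}(f_{s'}-f_s)\,dx\Big)^2.
\end{equation}

\noindent{\bf Step 2. \it The competitor for $\theta$.} Let $\tau\in[t,t+h]$ and $s_j=\tau+jh/N$. We define $\widetilde\Sigma_\tau$ by starting from $\Sigma_\tau$ and, moving inwards, crossing from level $s_{j-1}$ to level $s_j$ in the $j$-th zones. Near the arcs $\Gamma_k$ with $|k|\le m$, this curve coincides with $\Sigma_{\tau+h}$. Since the zones are nested, the total increase of the weighted length is $\sum_je_j(s_{j-1},s_j)$. By Proposition \ref{p:g} (a),
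$$\int_{4T_k}(f_{s_j}-f_{s_{j-1}})\,dx=\frac hN\int_{4T_k}g_t\,dx+o(h),$$
uniformly in $\tau$. By \eqref{e:zones} and \eqref{e:cross}, the total increase is at most $Ch^2m^{-3}V_{2m}^2+o(h^2)$.

Let $\widetilde\Omega_\tau$ be the corresponding modification of $\Omega_\tau$. The levels outside $[t,t+h]$ are left unchanged. We define
$$\tilde\theta=\int_0^1\ind_{\widetilde\Omega_\tau}\,d\tau,\qquad\tilde\mu=\int_0^1\HH^1|_{\widetilde\Sigma_\tau}\,d\tau .$$
Then $\tilde\theta=\theta$ outside a compact set, $|D\tilde\theta|\le\tilde\mu$, and
\begin{equation}\label{e:cost}
\int u^2\,d(\tilde\mu-\mu)\le Ch^3m^{-3}V_{2m}^2+o(h^3).
\end{equation}

\noindent{\bf Step 3. \it The competitor for $u$.} Let $v$ be Lipschitz and compactly supported. Comparing $(u,\theta)$ with $(u+v,\tilde\theta)$ and using \eqref{e:el}, we obtain
\begin{equation}\label{e:compare}
0\le\int(|\nabla v|^2+v^2)\,dx+\beta\int v^2\,d\tilde\mu+\beta\int(2uv+u^2)\,d(\tilde\mu-\mu).
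\end{equation}
For $|k|\le m$, let $\psi_k(x,\sigma)$ be smooth, with compact support in the interior of $T_k\times\R$. Let $\lambda>0$ and $v=\sum_kv_k$, where, in the $k$-th chart,
$$v_k(x,y)=-\lambda h^2\,\psi_k\Big(x,\frac{y-f_t(x)}h\Big).$$
For small $h$ the supports of the $v_k$ are disjoint. The terms of \eqref{e:compare} containing $v^2$ are $O(h^4)$. Write $W=W(f_t')$ and $g=g_t$. Substituting $\tau=t+ah$ and using Proposition \ref{p:g} (a), we find
\begin{align*}
\int|\nabla v_k|^2&=\lambda^2h^3\iint W^2(\partial_\sigma\psi_k)^2\,dx\,d\sigma+o(h^3),\\
\int uv_k\,d(\tilde\mu-\mu)&=-\lambda h^3\int_{T_k}u(x,f_t)\,W\int_0^1\!\int_{ag}^{(a+1)g}\partial_\sigma\psi_k\,d\sigma\,da\,dx+o(h^3).
\end{align*}
We insert these formulas and \eqref{e:cost} in \eqref{e:compare}, divide by $h^3$ and let $h\to0$. Since $g$ is bounded on $T_k$, the resulting inequality is continuous with respect to $\partial_\sigma\psi_k$ in $L^2$. By approximation, it also holds for
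$$\partial_\sigma\psi_k=\ind_{\{0<\sigma<2g(x)\}}-\ind_{\{2g(x)<\sigma<4g(x)\}},\qquad x\in T_k.$$
Since $1\le W^2\le2$ and $u\ge c$, this gives
$$0\le8\lambda^2V_m-2\beta c\lambda V_m+Cm^{-3}V_{2m}^2 .$$
The choice $\lambda=\beta c/8$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane} (ii) and (iii)]
Let $\mathcal T$ be the set of good levels $t$ such that $\HH^1(\Sigma_t\cap B_R\cap\{\gamma>0\})>0$. For $t\in\mathcal T$, we choose $z$ so that $a_0>0$. By Proposition \ref{p:g} (d) and (b), we have $V_{12}\ge c$.

Set $q_m=V_m/m^3$. Lemma \ref{l:stability} says that $q_m\le C_1q_{2m}^2$, and so $q_{2m}\ge\min\{q_m,1/C_1\}$. Starting from $m=12$ and doubling as long as the lemma applies, we obtain
$$\int_{\Sigma_t\cap B_{2R}}\gamma\,d\HH^1\ge cR^3\quad\text{for every }t\in\mathcal T.$$
The first identity in \eqref{e:coarea} now gives $cR^3|\mathcal T|\le|B_{2R}|$, that is, $|\mathcal T|\le C/R$. By \eqref{e:leaf} and \eqref{e:lower}, $\HH^1(\Sigma_t\cap B_r)\le Cr$ for all $r\le R$. Hence the second identity in \eqref{e:coarea} gives
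$$\int_{B_r}|\nabla\theta|\,dx\le Cr\,|\mathcal T|\le C\,\frac rR .$$
Since $D^c\theta=0$, this is \eqref{e:main}. For a minimizer in $\R^2$, we fix $r$ and let $R\to\infty$.
\end{proof}

\appendix
\section{Examples of equilibria and minimizers}\label{s:examples}
The two examples below, both in the plane, show that Theorem \ref{t:plane} is sharp.

\begin{prop}
For all $\beta>0$ and $\kappa\ge0$, there is an equilibrium in a neighbourhood of the origin for which $|\nabla\theta(x,y)|$ is comparable to $|y|^{-2/3}$. In particular, $\nabla\theta\notin L^{3/2}_{loc}$.
\end{prop}
\begin{proof}
Let $u_*=1/2$ and $\Phi(s)=\beta s^3(s^4-u_*^4)^{-1/2}-\kappa^2(1-s)$. To the right of $u_*$, and near it, $\Phi$ is comparable to $(s-u_*)^{-1/2}$. We define $u=u(y)$ by
$$|y|=\int_{u_*}^{u}\Big(2\int_{u_*}^s\Phi\Big)^{-1/2}ds .$$
Then $u\in W^{2,1}$, $u''=\Phi(u)$, and $u-u_*$ is comparable to $|y|^{4/3}$. We set
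$$\theta=\frac12+x+\int_0^y\frac{u_*^2}{\sqrt{u^4-u_*^4}},\qquad\text{so that}\qquad|\nabla\theta|=\frac{u^2}{\sqrt{u^4-u_*^4}}.$$
The equation $u''=\Phi(u)$ is exactly \eqref{e:el}. The field $u^2\nabla\theta/|\nabla\theta|=(\sqrt{u^4-u_*^4},u_*^2)$ is continuous and divergence-free, so it calibrates $\theta$.
\end{proof}

\begin{prop}
Let $\kappa>0$ and $16\beta R\ge1$, and set $p=1/(32\beta R^2)$. Then
$$u_0=\frac{\kappa^2}{\kappa^2+\beta p},\qquad\theta_0=\frac12+py$$
is a local minimizer in $B_R$. It satisfies $\int_{B_{R/4}}|\nabla\theta_0|=\pi/(512\beta)$.
\end{prop}
\begin{proof}
Let $(u,\theta)$ be a competitor. For $|b|<R$, let $t=\frac12+pb$ and
$$\omega=\frac{x(y-b)}{4R^2},\qquad X=u^2(\sin\omega,\cos\omega).$$
We have $|X|=u^2$, and $X=(0,u^2)$ on $\{y=b\}$. Since $|\omega|\le1/2$ in $B_R$,
$$\operatorname{sgn}(y-b)\dv X\ge\frac{u^2|y-b|}{8R^2}-2u|\nabla u|.$$
The divergence theorem on the symmetric difference of $\{\theta>t\}$ and $\{y>b\}$ gives
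$$\int_{B_R\cap\partial^*\{\theta>t\}}u^2\,d\HH^1\ge\int_{B_R\cap\{y=b\}}u^2\,d\HH^1-\int_{B_R}\Big(2u|\nabla u|-\frac{u^2|y-b|}{8R^2}\Big)_+ .$$
We integrate with respect to $dt=p\,db$. The integral of the last integrand over $b\in\R$ is at most $32R^2|\nabla u|^2$. Therefore
$$\beta\int_{B_R}u^2\,d|D\theta|\ge\beta p\int_{B_R}u^2-\int_{B_R}|\nabla u|^2,$$
and so $J(u,\theta;B_R)\ge\int_{B_R}\big(\kappa^2(1-u)^2+\beta pu^2\big)\ge J(u_0,\theta_0;B_R)$.
\end{proof}

\end{document}
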